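# The exact solvability range of the mean field equation on planar domains with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirichlet mean field equation is solvable for every $\rho\notin8\pi\mathbb N$ on every bounded, non-simply connected planar domain with uniformly perfect complement. No boundary regularity is assumed, and the weight need only be positive and continuous. We also prove that no value can be added to this range: on a disc with one small off-centre hole, there is no solution for any $\rho\in8\pi\mathbb N$.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a bounded domain, let $K\in C(\overline\Omega)$ be positive, and let $\rho>0$. We study

$$-\Delta u=\rho\,\frac{Ke^u}{\int_\Omega Ke^u},\qquad u\in H^1_0(\Omega).\tag{1}$$

We write $\mathbb D$ for the unit disc and $\mathbb N=\{1,2,\dots\}$.

### Previous results

Ding, Jost, Li and Wang [DJLW] solved (1) on smooth domains with a hole for $8\pi<\rho<16\pi$. (Their parameter is $\beta=-\rho$.) The best general result I know is due to Chen and Lin [CL]: if $\Omega$ and $K$ are smooth and $\Omega$ is not simply connected, then (1) is solvable for every $\rho\notin8\pi\mathbb N$.

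At the resonant values $\rho=8\pi m$, with $K\equiv1$, the following is known.

- Concentric annuli carry solutions for all $\rho$ [CLMP]. Suitably thin domains carry solutions in a bounded range of $\rho$ [BD].
- Bartolucci and Lin [BL] characterized solvability for $m=1$. In particular, a disc with a small off-centre hole has no solution at $8\pi$.
- Ould Ahmedou and Pistoia [AP] found solutions on $D\setminus\overline B_\varepsilon(p)$ for small $\varepsilon$ when $D$ is invariant under rotation by $\pi/m$ about $p$. For $m\ge2$, they asked whether solutions exist when $p$ is not a critical point of the Robin function of $D$ (their Question 1), or when $p$ is critical but $D$ is not symmetric (their Question 2).

I know of no earlier example of a smooth domain with a hole on which (1) fails to be solvable for some $\rho>8\pi$.

### New results

Call a bounded open set $U$ *thick*, with constant $\kappa>0$, if

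$$\operatorname{cap}\big(\overline B_s(a)\setminus U\big)\ge\kappa s\qquad\text{for all }a\notin U,\ s>0.$$

Here cap is logarithmic capacity. This is equivalent to the complement being uniformly perfect [P]. A continuum has capacity at least a quarter of its diameter. Hence $U$ is thick whenever the components of its complement have diameters bounded below.

**Theorem 1.** *Let $\Omega$ be a thick bounded domain that is not simply connected, and let $K\in C(\overline\Omega)$ be positive. Then (1) has a solution for every $\rho\notin8\pi\mathbb N$.*

Isolated boundary points do not affect $H^1_0$. So Theorem 1 covers every bounded finitely connected domain having a hole that is not a point. Slits, cusps and fractal boundaries are allowed.

**Theorem 2.** *Let $K\equiv1$ and $0<|p|<1$.*

*(a) There is $\varepsilon_0(p)>0$ such that, for $0<\varepsilon<\varepsilon_0(p)$, problem (1) on $\mathbb D\setminus\overline B_\varepsilon(p)$ is solvable if and only if $\rho\notin8\pi\mathbb N$.*

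*(b) Let $E$ be a nonempty finite union of disjoint closed discs, and let $m\in\mathbb N$. For all small $\varepsilon$, problem (1) on $\mathbb D\setminus(p+\varepsilon E)$ has no solution with $\rho=8\pi m$.*

In (a), a single domain excludes all resonant values at once. By (b), no number of holes guarantees existence at any resonant value. Thus the conclusion of [DJLW, Theorem 1.1] holds for all the domains considered there exactly when $\rho\notin8\pi\mathbb N$.

**Theorem 3.** *Let $K\equiv1$. Let $\Phi(w)=p+\sum_{n\ge1}a_nw^n$ map $\mathbb D$ conformally onto a smooth bounded domain $D$. Suppose that $m\ge2$ and*

$$\frac1{2\pi}\int_{|w|=1}\Big|\frac{\Phi''}{\Phi'}\Big|^2|dw|<8m,\qquad a_{m+1}\ne0.$$

*Then, for all small $\varepsilon$, problem (1) on $D\setminus\overline B_\varepsilon(p)$ has no solution with $\rho=8\pi m$.*

Both questions of [AP] therefore have a negative answer in general, for every $m\ge2$. Theorem 2 answers the first. For the second, recall that $p$ is critical for the Robin function exactly when $a_2=0$. Apply Theorem 3 to $\Phi(w)=w+\eta(w^{m+1}+w^{m+2})$ with small $\eta\ne0$.

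The min–max scheme below follows [DJLW, D, BDM] and uses Struwe's monotonicity trick [S]. The new ingredient in Theorem 1 is a quantization result that allows concentration at a rough boundary. The nonexistence proofs compare the holonomy of the spherical metric along two curves. Monodromy obstructions are familiar on closed surfaces [LW, MP], and our use of a holomorphic quadratic differential follows [NS].

## 2. Standard tools

We write (1) as $-\Delta u=\lambda Ke^u$ and call $\int_A\lambda Ke^u$ the *mass* of $A$. Solutions are positive. We pass to subsequences freely.

**(T1)** [Mo] On a ball $B$, every $u\in H^1_0(B)$ satisfies $\log\int_Be^u\le\frac1{16\pi}\|\nabla u\|_2^2+C$. Weak convergence in $H_0^1$ implies convergence of $e^u$ in $L^2$.

**(T2)** [BM] If $-\Delta h=f$ in a bounded domain, $h$ has zero boundary values and $\|f\|_1\le\pi$, then $\int e^{2|h|}$ is bounded in terms of the diameter. If $\Delta h\in L^1$, then $e^{h}\in L^q_{\rm loc}$ for all $q<\infty$.

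**(T3)** [BM, LS] Suppose that $-\Delta v_k=V_ke^{v_k}$ in a domain, the continuous functions $V_k\ge0$ converge uniformly, and $\int e^{v_k}\le C$. Along a subsequence, one of the following holds:

- $v_k$ is locally bounded;
- $v_k\to-\infty$ locally uniformly off a finite, possibly empty, set $S$, and $V_ke^{v_k}\rightharpoonup\sum_{q\in S}8\pi n_q\delta_q$ with $n_q\in\mathbb N$.

**(T4)** [FLN] Let $-\Delta u=\lambda e^u$ in a smooth bounded domain, with zero boundary values and total mass $\rho$. Let $\Gamma$ be a boundary component. Then $\lambda e^u\le C\rho$ in a collar of $\Gamma$. The constant and the collar depend only on $\Gamma$ and on a lower bound for its distance to the other components.

This is the usual local moving-plane estimate, applied after inversion in an exterior tangent disc. It gives, for each $x$ in the collar, a set of area at least $1/C$ on which $u\ge u(x)$.

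**(T5)** (Liouville) On a simply connected domain, a solution of $-\Delta u=\lambda e^u$ satisfies $\lambda e^u=8|f'|^2/(1+|f|^2)^2$ for a locally univalent meromorphic $f$. We may compose $f$ with any rotation of the sphere.

## 3. Proof of Theorem 1

### Quantization on thick sets

Let $U$ be thick, with Green function $G$, and put $d(x)=\operatorname{dist}(x,\partial U)$. Then

$$G(x,y)\le\frac1{2\pi}\log\Big(1+\frac{d(x)}{|x-y|}\Big)+C(\kappa).\tag{2}$$

To see this, choose $a\notin U$ with $|x-a|=d(x)=:d$. The map $z\mapsto d/(z-x)$ sends $\overline B_d(a)\setminus U$ into $\overline{\mathbb D}$ and multiplies distances on that set by at least $1/(4d)$. The image therefore has capacity at least $\kappa/4$. Its exterior Green function with pole at infinity is at most $\frac1{2\pi}[\log(1+|\xi|)+\log(4/\kappa)]$. Domain monotonicity gives (2).

**Proposition 4.** *Let $U_k\subset\Omega$ be thick with a common constant. Suppose that $u_k\in H^1_0(U_k)$ solves $-\Delta u_k=\lambda_kKe^{u_k}$, that $\lambda_k\to0$, and that the total masses tend to $\rho\in(0,\infty)$. Then $\rho\in8\pi\mathbb N$.*

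*Proof.* We omit $k$. Let $\mu$ be the mass measure and $B_x=B_{d(x)/2}(x)$. Call $x$ *good* if $\mu(B_x)\le\pi$, and *bad* otherwise.

Let $x$ be good, and put $d=d(x)$ and $B'=B_{d/4}(x)$. By (2),

$$u(x')\le C+\frac1{2\pi}\int_{B_x}\log\frac d{|x'-y|}\,d\mu(y)\qquad(x'\in B').$$

Jensen's inequality gives $\int_{B'}e^{2u}\le Cd^2$. By (2) and Cauchy–Schwarz,

$$u(x)\le C+C\lambda\int_{B'}\log\frac d{|x-y|}\,e^{u(y)}dy\le C+C\lambda d^2\le C.$$

So the good set has mass $O(\lambda)$, which tends to $0$.

Choose a maximal family of bad points $x^j$ with disjoint balls $B_{x^j}$. Their number is bounded. For each bad $x$, the ball $B_x$ meets some $B_{x^j}$. This gives $d(x^j)/3\le d(x)\le3d(x^j)$ and $|x-x^j|\le2d(x^j)$. Hence the bad set is covered by a bounded number of balls $B_{d(y^i)/4}(y^i)$.

For each $i$, apply (T3) on $\mathbb D$ to

$$v^i(\xi)=u\big(y^i+d(y^i)\xi\big)+\log\big(\lambda d(y^i)^2\big).$$

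The rescaled weights converge uniformly along a subsequence, since $K$ is uniformly continuous. By (2), the mean of $u$ over $B_{y^i}$ is bounded. As $\lambda\to0$, the second alternative of (T3) holds.

Each resulting atom $\xi$ with $|\xi|\le1/4$ gives a sequence of points $z=y^i+d(y^i)\xi$. For every small fixed $\eta>0$, the mass of $B_{\eta d(z)}(z)$ tends to an element of $8\pi\mathbb N$.

We may assume that for any two of these finitely many sequences, $|z-z'|/d(z)$ either tends to $0$ or stays bounded below. The first case defines an equivalence relation, and we keep one sequence from each class. For small $\eta$, the corresponding balls are disjoint and contain all but $o(1)$ of the mass. Hence $\rho\in8\pi\mathbb N$. ∎

### An improved Moser–Trudinger inequality

The next lemma is the Aubin–Chen–Li inequality (see [ChL]), without the usual loss in the constant.

**Lemma 5.** *Let $U$ be bounded and open, and let $u\in H^1_0(U)$. Suppose that $S_0,\dots,S_m\subset U$ have mutual distances at least $\delta$ and that $\int_{S_i}e^u\ge\delta\int_Ue^u$ for each $i$. Then*

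$$\log\int_Ue^u\le\frac{\|\nabla u\|_2^2}{16\pi(m+1)}+C(U,m,\delta).$$

*Proof.* Extend $u$ by zero to a large ball. Let $D_i$ be the open $\delta/2$-neighbourhood of $S_i$, and let $u_i$ be the orthogonal projection of $u$ onto $H^1_0(D_i)$. Then $h=u-\sum u_i$ is harmonic in each $D_i$, and

$$\|\nabla u\|_2^2=\sum\|\nabla u_i\|_2^2+\|\nabla h\|_2^2.$$

The mean value property and Poincaré's inequality give $|h|\le C\|\nabla h\|_2$ on $S_i$. By (T1),

$$\log\int_Ue^u\le\frac{\|\nabla u_i\|_2^2}{16\pi}+C\|\nabla h\|_2+C.$$

Sum over $i$ and use $Ct\le t^2/(16\pi)+C'$. ∎

*Remark.* [DJLW] ask whether their min–max value $\alpha_{16\pi}$ is $-\infty$. It is not. Each of their families contains a $u$ for which the centre of mass of $e^u$ is a fixed point outside $\overline\Omega$. By weak compactness of measures, all such $u$ satisfy the hypothesis of Lemma 5 with $m=1$ and a uniform $\delta$.

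### The min–max argument

For $\rho<8\pi$, minimization and (T1) give a solution. Otherwise, let $\rho$ be interior to a compact interval $I\subset(8\pi m,8\pi(m+1))$ with $m\ge1$.

Choose a Jordan curve $\beta:S^1\to\Omega$ that winds once around a point outside $\Omega$, which we take to be $0$. Fix $0<\eta<\frac12\operatorname{dist}(\beta,\partial\Omega)$. For $0<r<\eta$, put $\Omega_r=\Omega\setminus\overline B_r(0)$.

These sets are uniformly thick. Indeed, let $|a|\le r$. If $s\le2r$, then $\overline B_s(a)\cap\overline B_r(0)$ contains a segment of length $s/2$. If $s\ge2r$, then $\overline B_s(a)\supset\overline B_{s/2}(0)$.

For $\rho'\in I$ and $u\in H^1_0(\Omega_r)$, define

$$J_{\rho'}(u)=\frac12\|\nabla u\|_2^2-\rho'\log\int_{\Omega_r}Ke^u,\qquad \mathcal M(u)=\left(\frac{\int_{\Omega_r}(z/|z|)^je^u}{\int_{\Omega_r}e^u}\right)_{j=1}^m.$$

*Lower bound.* A probability measure on $S^1$ supported on $\xi_1,\dots,\xi_l$, with $l\le m$, cannot have its first $m$ moments equal to zero. Otherwise $\prod(\xi-\xi_i)$ would have a nonzero integral.

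So every probability measure on $\overline{\Omega_r}$ whose first $m$ angular moments vanish has at least $m+1$ points in its support. These measures form a weakly compact set. Hence Lemma 5 applies with a uniform $\delta$, and

$$J_{\rho'}\ge-C_r\quad\text{on }\{\mathcal M=0\},\qquad\rho'\in I.\tag{3}$$

*Test functions.* Let $\mathcal C\subset\mathbb C^m$ be the set of moment vectors $\hat\sigma=(\int\xi^jd\sigma)_{j=1}^m$ of probability measures on $S^1$. By Carathéodory's theorem [C], $\mathcal C$ is a convex body with $0$ in its interior. Moreover, $\sigma\mapsto\hat\sigma$ is a homeomorphism from the measures supported on at most $m$ points onto $\partial\mathcal C$. For such $\sigma$ and $\Lambda\ge0$, set

$$V_\Lambda(z)=4\min\Big\{\Lambda,\log^+\frac\eta{|z|}\Big\},\qquad\varphi_{\sigma,\Lambda}(z)=\log\int e^{V_\Lambda(z-\beta(\xi))}d\sigma(\xi).$$

This family is continuous in $H^1_0(\Omega_r)$, and $\varphi_{\sigma,0}=0$. The gradient of $\varphi_{\sigma,\Lambda}$ is pointwise a convex combination of at most $m$ translates of $\nabla V_\Lambda$. Hence $\|\nabla\varphi_{\sigma,\Lambda}\|_2^2\le32\pi m\Lambda$. Also $\int e^{\varphi_{\sigma,\Lambda}}\ge\pi\eta^2e^{2\Lambda}$. Therefore

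$$J_{\rho'}(\varphi_{\sigma,\Lambda})\le C_0-2(\rho'-8\pi m)\Lambda,\tag{4}$$

where $C_0$ is independent of $r$.

As $\Lambda\to\infty$, $\mathcal M(\varphi_{\sigma,\Lambda})$ tends uniformly to the moment vector of $(\beta/|\beta|)_*\sigma$. Deform $\beta/|\beta|$ to the identity of $S^1$. The pushed-forward measures have at most $m$ atoms throughout, so their moment vectors never vanish. Thus, for large $\Lambda$, the map $\hat\sigma\mapsto\mathcal M(\varphi_{\sigma,\Lambda})$ from $\partial\mathcal C$ to $\mathbb C^m\setminus\{0\}$ has degree one.

Fix such a $\Lambda$, so large that the right side of (4) is below $-C_r-1$ on $I$. Let $\mathcal H$ be the set of continuous maps $h:\mathcal C\to H_0^1(\Omega_r)$ with $h(\hat\sigma)=\varphi_{\sigma,\Lambda}$ on $\partial\mathcal C$. It contains the map $t\hat\sigma\mapsto\varphi_{\sigma,t\Lambda}$, $0\le t\le1$. For every $h\in\mathcal H$, the map $\mathcal M\circ h$ has a zero. By (3) and (4),

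$$-C_r\le\inf_{h\in\mathcal H}\max_{\mathcal C}J_{\rho'}\circ h\le C_0.$$

*Monotonicity trick.* Put $F_\tau=\tau J_{1/\tau}$. Its min–max value $c(\tau)$ is nondecreasing. Let $\tau$ be a point of differentiability and let $\delta\downarrow0$. Choose $h\in\mathcal H$ with $\max F_{\tau+\delta}\circ h\le c(\tau+\delta)+\delta$. Then $\max F_\tau\circ h\le c(\tau)+O(\delta)$. At points of $h(\mathcal C)$ where $F_\tau\ge c(\tau)-\delta$, we have

$$\tfrac12\|\nabla u\|_2^2=\frac{F_{\tau+\delta}(u)-F_\tau(u)}\delta\le c'(\tau)+3.$$

The deformation lemma now gives a bounded Palais–Smale sequence at level $c(\tau)$, as in [DJLW, §3]. By (T1), a subsequence converges. So for almost every $\rho'\in I$ there is a solution on $\Omega_r$ with $J_{\rho'}\le C_0$.

*Passage to the limit.* Choose such solutions $u_k$ with $r_k\to0$ and $\rho_k\to\rho$. By Proposition 4, the numbers $\lambda_k=\rho_k/\int_{\Omega_{r_k}}Ke^{u_k}$ are bounded away from zero. So $\int Ke^{u_k}$ is bounded, and $J_{\rho_k}(u_k)\le C_0$ then bounds $\|\nabla u_k\|_2$. Every compact subset of $\Omega$ lies in $\Omega_{r_k}$ for large $k$. By (T1), a weak limit of $u_k$ solves (1). ∎

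## 4. Two lemmas on Liouville's equation

From now on $K\equiv1$. All domains are smooth, so solutions are smooth up to the boundary.

**Lemma 6.** *Suppose that $-\Delta u=\lambda e^u$ in a fixed neighbourhood of $\overline B_r(0)$, that $\lambda\to0$, and that $u\to u_*$ uniformly near $\partial B_r$. Then the mass of $B_r$ is $8\pi n+O(\lambda)$ with $n\in\mathbb Z$. If $u_*=-4\log|z|$, the mass is $8\pi n-\pi\lambda r^{-2}+o(\lambda)$.*

*Proof.* In (T5), normalize $f$ to vanish at a point of $\partial B_r$. Then $F=\sqrt{8/\lambda}\,f$ is bounded near $\partial B_r$, and each limit $F_*$ satisfies $|F_*'|^2=e^{u_*}$. Let $n$ be the number of poles of $f$ in $B_r$. By Stokes' theorem, the mass equals

$$8\pi n+\frac8{2i}\oint_{\partial B_r}\frac{\bar f\,df}{1+|f|^2}=8\pi n+\frac\lambda{2i}\oint_{\partial B_r}\overline{F_*}\,dF_*+o(\lambda).$$

If $u_*=-4\log|z|$, then $F_*=e^{i\alpha}/z+\text{const}$, which gives the stated value. ∎

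Let $\Gamma$ be a smooth Jordan curve, parametrized counterclockwise by arclength as $z(s)$, with outward normal $n$. Define

$$N(\Gamma)=\frac1{4\pi}\int_\Gamma\partial_nu\,ds,\qquad\chi(s)=\frac12\int_0^s\partial_nu,\qquad Z(\Gamma)=\int_\Gamma e^{u/2+i\chi}dz.$$

**Lemma 7 (holonomy obstruction).** *Let $-\Delta u=\lambda e^u$, with $0<\lambda\le1$, on the closed annular region between an inner curve $\Gamma_-$ and an outer curve $\Gamma_+$. Let $M$ be the mass of this region, and suppose that $\int_{\Gamma_\pm}e^{u/2}ds\le L$. Then*

$$\Big||Z(\Gamma_+)|^2-|Z(\Gamma_-)|^2\Big|\le C(L)\Big(\operatorname{dist}(N(\Gamma_+),\mathbb Z)+\lambda+\frac{\operatorname{dist}(M,8\pi\mathbb Z)}\lambda\Big).$$

*Proof.* Put $\omega=\frac12(u_xdy-u_ydx)$, $\mu=\sqrt{\lambda/2}$ and

$$\mathcal A=\frac12\begin{pmatrix}i\omega&\mu e^{u/2}dz\\-\mu e^{u/2}d\bar z&-i\omega\end{pmatrix}.$$

We have $(\frac12du+i\omega)\wedge dz=0$ and $d\omega=-\mu^2e^u\,dx\wedge dy$. These identities say that $d\mathcal A+\mathcal A\wedge\mathcal A=0$. So the $SU(2)$ holonomies of $dF=F\mathcal A$ along $\Gamma_+$ and $\Gamma_-$ are conjugate and have the same trace.

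Along either curve, take $F(0)=\mathrm{Id}$ and write $F=\tilde F\operatorname{diag}(e^{i\chi/2},e^{-i\chi/2})$. With $h=e^{u/2+i\chi}z'$, we get

$$\tilde F'=\frac\mu2\,\tilde F\begin{pmatrix}0&h\\-\bar h&0\end{pmatrix}.$$

Picard iteration gives, after one circuit,

$$\tilde F_{11}=1-\frac\lambda8\iint_{s<s'}h(s)\overline{h(s')}\,ds\,ds'+O(\lambda^2).$$

Twice the real part of the double integral is $|Z|^2$. The trace is $2\operatorname{Re}(e^{i\pi N}\tilde F_{11})$. For any integer $j$, it therefore equals

$$2\cos\pi N-(-1)^j\frac\lambda8|Z|^2+O\big(\lambda|N-j|+\lambda^2\big).\tag{5}$$

By the divergence theorem, $N(\Gamma_-)-N(\Gamma_+)=M/(4\pi)$. Let $j$ be the integer nearest to $N(\Gamma_+)$, and let $8\pi k$ be the multiple of $8\pi$ nearest to $M$. Use (5) with $j$ on $\Gamma_+$ and with $j+2k$ on $\Gamma_-$. The two cosines differ by $O(|M-8\pi k|)$. Subtract and divide by $\lambda$. ∎

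## 5. Small holes with fixed mass

Let $D$ be a smooth bounded simply connected domain, let $p\in D$, and let $E$ be as in Theorem 2(b). Suppose that, along a sequence $\varepsilon\to0$, there are solutions $u$ on $D\setminus(p+\varepsilon E)$ with fixed mass $8\pi m$. Since $u>0$, the numbers $\lambda$ are bounded, and we may assume that $\lambda\to\lambda_*\ge0$.

### The inner limit

The function $\tilde u(\xi)=u(p+\varepsilon\xi)$ solves $-\Delta\tilde u=\lambda\varepsilon^2e^{\tilde u}$. Comparison with the Green function of the exterior of one disc of $E$ bounds $\tilde u$ in $L^1$ on bounded sets. Hence the second alternative of (T3) holds for $\tilde u+\log(\lambda\varepsilon^2)$.

By (T4) and elliptic estimates, $\tilde u$ converges locally smoothly, up to $\partial E$, away from a finite set $\tilde S\subset\mathbb C\setminus E$. The limit is nonnegative and harmonic. By Bôcher's theorem, near infinity it equals $\tilde\gamma\log|\xi|$ plus a function harmonic at infinity, with $\tilde\gamma\ge0$.

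Fix $R$ with $E\cup\tilde S\subset B_R(0)$. Put $\Gamma_-=\partial B_{R\varepsilon}(p)$ and $\Gamma_+=\partial D$. Then $u$ is bounded on $\Gamma_-$. Applying Lemma 6 to $\tilde u$ around each point of $\tilde S$ shows that the mass inside $\Gamma_-$ is $8\pi\tilde n+O(\lambda\varepsilon^2)$, with an integer $\tilde n\ge0$. The mass between $\Gamma_-$ and $\Gamma_+$ is therefore

$$M=8\pi k+O(\lambda\varepsilon^2),\qquad k=m-\tilde n.\tag{6}$$

Since $M\ge\lambda|D|/2$, we have $k\ge1$. Also

$$N(\Gamma_-)\to\tilde\gamma/2,\qquad N(\Gamma_+)\to\tilde\gamma/2-2k.\tag{7}$$

### The outer limit

Comparison with the Green function of $D$ bounds $u$ in $L^1$. We apply (T3) and (T4) on $D\setminus\{p\}$.

Suppose first that $\lambda_*>0$. Then $u+\log\lambda$ is bounded below, so $u\to u_*$ locally smoothly on $\overline D\setminus\{p\}$. The limit is nonnegative and superharmonic, so

$$-\Delta u_*=\lambda_*e^{u_*}+2\pi\gamma\delta_p,\qquad\gamma\ge0.$$

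Integrability of $e^{u_*}$ forces $\gamma<2$. Write $u_*=-\gamma\log|z-p|+h$. By (T2), $\Delta h\in L^q$ near $p$ for some $q>1$, so $h$ is continuous. Rescaled interior estimates then give

$$|z-p|\,|\nabla h|+|z-p|^2|\nabla^2h|\to0\qquad(z\to p).\tag{8}$$

Suppose next that $\lambda_*=0$. Let $\phi_q:D\to\mathbb D$ be a Riemann map vanishing at $q$. Away from $p$ and finitely many distinct points $q_1,\dots,q_n\in D\setminus\{p\}$, and up to $\partial D$,

$$u\to u_*=-\gamma\log|\phi_p|-4\sum_jn_j\log|\phi_{q_j}|,\qquad\gamma\ge0,\ n_j\in\mathbb N.$$

Here (8) holds as well.

### Matching the two limits

The function $Q=u_{zz}-\frac12u_z^2$ is holomorphic, so its limit has no pole at $q_j$. Write $\partial_zu_*=-2n_j/(z-q_j)+b_j+O(|z-q_j|)$. The absence of a double pole gives $n_j=1$. The absence of a simple pole gives $b_j=0$, that is,

$$\nabla\big(u_*+4\log|z-q_j|\big)\big|_{z=q_j}=0.\tag{9}$$

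The integral $\frac1{2\pi i}\oint(z-p)Q\,dz$ is scale invariant and takes the same value on all circles surrounding the holes. Computed from the outer limit, using (8), it tends to $\frac18(4-(\gamma-2)^2)$. Computed from the inner limit, it tends to $\frac18(4-(\tilde\gamma+2)^2)$. Thus

$$|\gamma-2|=\tilde\gamma+2.\tag{10}$$

So either $\gamma=\tilde\gamma=0$, or $\gamma=\tilde\gamma+4$. When $\lambda_*=0$, we also have $N(\Gamma_+)\to-\gamma/2-2n$. Then (7) gives $\gamma+\tilde\gamma=4(k-n)$. Three cases remain.

- **(I)** $\lambda_*>0$, $\gamma=\tilde\gamma=0$, and $u_*$ solves (1) on $D$ with $\rho=8\pi k$.
- **(II)** $\lambda_*=0$, $\gamma=\tilde\gamma=0$, and $n=k$.
- **(III)** $\lambda_*=0$, $\tilde\gamma=2(k-n-1)\ge0$, and $u_*=-2\log|\Theta|$, where $\Theta=\phi_p^{\,k-n+1}\prod_j\phi_{q_j}^2$.

In case (III), the right side of Lemma 7 tends to zero by (6) and (7). Moreover, $Z(\Gamma_-)=O(\varepsilon)$. On $\partial D$, the function $e^{u/2+i\chi}$ tends to a unimodular constant times $1/\Theta$. Hence

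$$\oint_{\partial D}\frac{dz}{\Theta}=0\qquad\text{in case (III)}.\tag{11}$$

### Proof of Theorem 2(b)

Let $D=\mathbb D$. After a rotation, $0<p<1$. Take $\phi_q(z)=(z-q)/(1-\bar qz)$. Case (I) is impossible, since Pohozaev's identity gives $\rho<8\pi$ on a disc.

We locate the $q_j$ by a convexity argument, in the spirit of [GT]. Let $X$ consist of $0$, the points $q_j$, and, in case (III), the point $p$. In (9), the term $4\log|1-\bar q_jz|$ contributes $-4q_j/(1-|q_j|^2)$, which points towards $0$. Every other term contributes a nonzero vector pointing along the hyperbolic geodesic towards its pole.

If $X$ has at least two points, no $q_j$ can therefore be a vertex of the hyperbolic convex hull of $X$. At a vertex, all these directions lie in an open half-plane, which contradicts (9).

In case (III), it follows that every $q_j$ lies in the interval $(0,p)$. All zeros $q$ of $\Theta$ then lie in $(0,1)$. Counting multiplicities,

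$$\Theta'(0)/\Theta(0)=\sum(q-1/q)<0.$$

On the unit circle $1/\Theta=\overline\Theta$, so $\oint dz/\Theta=2\pi i\,\overline{\Theta'(0)}\ne0$. This contradicts (11).

In case (II), it follows that $X=\{0\}$. Thus $n=k=1$ and $u_*=-4\log|z|$. Fix $r<p$. By Lemma 6, the mass of $B_r(0)$ is $8\pi-\pi\lambda r^{-2}+o(\lambda)$.

The region $W=\mathbb D\setminus(\overline B_r(0)\cup\overline B_{R\varepsilon}(p))$ has mass $o(1)$, and $u$ is bounded on $\partial W$. By (T2), $e^u$ is bounded in $L^2(W)$. Hence

$$\int_We^u\to\int_{r<|z|<1}|z|^{-4}=\pi r^{-2}-\pi.$$

So $M=8\pi-\pi\lambda+o(\lambda)$, which contradicts (6). ∎

### Proof of Theorem 3

Now $E=\overline{\mathbb D}$. On a cylinder with coordinate $t+i\theta$, write $\langle\cdot\rangle$ for the mean in $\theta$. If $-\Delta v=\mu e^v$ with $\mu$ constant, then

$$\Pi=\langle v_t^2-v_\theta^2+2\mu e^v\rangle$$

is independent of $t$.

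First take $v=\tilde u(e^{t+i\theta})+2t$. Letting $\varepsilon\to0$ and then $t\to\infty$ shows that $\Pi\to(\tilde\gamma+2)^2$. At $t=0$ we have $v_\theta=0$ and $\langle v_t\rangle\to\tilde\gamma+2+4\tilde n$. By Cauchy–Schwarz, $\tilde n=0$, so $k=m$.

Next take $v=u(\Phi(w))+\log|w\Phi'(w)|^2$, with $w=e^{t+i\theta}$. Letting $\varepsilon\to0$ and then $t\to-\infty$ shows, by (8) and (10), that $\Pi\to(\tilde\gamma+2)^2$. At $t=0$, (7) gives $\langle v_t\rangle\to\tilde\gamma+2-4m$. There we also have $\langle v_\theta^2\rangle=2\langle|\Phi''/\Phi'|^2\rangle<16m$. Therefore

$$(\tilde\gamma+2)^2>(4m-\tilde\gamma-2)^2-16m,$$

which means $\tilde\gamma>2m-4\ge0$.

So we are in case (III) with $n=0$, and we may take $\Theta=(\Phi^{-1})^{m+1}$. Then (11) reads

$$0=\oint_{|w|=1}w^{-m-1}\Phi'(w)\,dw=2\pi i(m+1)a_{m+1},$$

a contradiction. ∎

## 6. Proof of Theorem 2(a)

Existence for $\rho\notin8\pi\mathbb N$ follows from Theorem 1. By Theorem 2(b), it remains to exclude a sequence of solutions on $\mathbb D\setminus\overline B_\varepsilon(p)$ with mass $8\pi m$, where $\varepsilon\to0$ and $m\to\infty$. No relation between the two rates is assumed. As before, take $0<p<1$.

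A Möbius map $\Phi(w)=(w+b)/(1+bw)$ sends an annulus $e^{-T}<|w|<1$ onto the domain. Here $b\to p$ and $e^{-T}\asymp\varepsilon$. Write $w=e^\zeta$ with $\zeta=t+i\theta$, regard $u$ as a function of $\zeta$, and put

$$v=u+\log\big(\lambda|w\Phi'(w)|^2\big),\qquad s=-\tfrac12v_\zeta,\qquad P=s^2+s_\zeta.$$

Then $-\Delta u=-\Delta v=e^v$ and $|\nabla(v-u)|\le C$. The function $P$ is holomorphic and periodic, and $(e^{-v/2})_{\zeta\zeta}=Pe^{-v/2}$.

Set $A_+=-\frac12\langle v_t\rangle(0)$ and $A_-=\frac12\langle v_t\rangle(-T)$. Let $\Gamma_+$ and $\Gamma_-$ now denote the outer and inner boundary circles. Then

$$A_++A_-=2m,\qquad N(\Gamma_+)=-A_+-1,\qquad N(\Gamma_-)=A_--1.\tag{12}$$

The mean $\langle u\rangle$ is concave and vanishes at both ends, so $|\langle u_t\rangle|\le4m$.

Call a quantity *tiny* if it is $O(e^{-cmT})$ for some fixed $c>0$. Multiplying by powers of $m$ and $T$ preserves this property. We shall show that the right side of Lemma 7 is tiny and that the left side is not.

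**Step 1: $P$ is almost constant.** Apply (T4) at the outer circle and, after rescaling, at the inner circle. It gives $e^v\le Cm$ within a fixed distance $5\tau$ of both ends of the cylinder. The positive functions $u/m$ have bounded means there. So they converge in $C^1$ on the closed collars of width $4\tau$.

Consequently, $s/m$ converges uniformly on the outer and inner collars to functions $S_+$ and $S_-$. These are real on the respective boundary circles, where $u_\theta=0$.

In the open collars, $P/m^2\to S_\pm^2$ in distributions, and hence locally uniformly. By the maximum principle, $P/m^2$ is bounded for $-T+\tau\le t\le-\tau$. Thus $S_\pm^2$ extends to a bounded holomorphic function on a half-infinite cylinder, with real boundary values. Such a function is constant, so $S_\pm$ are constant.

Since $\langle P\rangle$ is independent of $t$, we have $S_+^2=S_-^2$. By (12), $S_+-S_-=1$. Hence $S_\pm=\pm\frac12$, and the maximum principle gives

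$$P=m^2\big(\tfrac14+o(1)\big)\qquad\text{uniformly for }-T+\tau\le t\le-\tau.$$

**Step 2: two solutions of a Riccati equation.** On the strip covering the cylinder, choose solutions $y_\pm$ of $y''=Py$ whose logarithmic derivatives $\sigma_\pm=y_\pm'/y_\pm$ satisfy

$$\sigma_+(-T+\tau)=m/2,\qquad\sigma_-(-\tau)=-m/2.$$

Both solve $\sigma'=P-\sigma^2$. We claim that

$$\sigma_\pm=m\big(\pm\tfrac12+o(1)\big)\quad\text{uniformly on }\mathcal R=\{-T+2\tau\le t\le-2\tau,\ |\theta|\le\pi\}.\tag{13}$$

Write $\sigma_+=m(\frac12+x)$. A segment from $-T+\tau$ to a point of $\mathcal R$ has direction $e^{i\phi}$ with $\cos\phi\ge c(\tau)>0$. Along it, in arclength $r$, we have $dx/dr=me^{i\phi}(o(1)-x-x^2)$. Thus

$$\frac{d|x|}{dr}\le m\big(o(1)-c|x|+|x|^2\big).$$

Since $x$ starts at $0$, it remains $o(1)$, whatever the length of the segment. The argument for $\sigma_-$ is symmetric.

**Step 3: the shape of $u$.** By (T5), $e^{-v/2}$ is a positive definite Hermitian form in any basis of solutions of $y''=Py$. After multiplying $y_\pm$ by constants,

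$$e^{-v/2}=|y_+|^2+|y_-|^2+2\operatorname{Re}(\alpha y_+\overline{y_-}),\qquad|\alpha|<1.$$

Put $\psi=y_+/y_-$, so that $\psi'/\psi=m(1+o(1))$ on $\mathcal R$. Logarithmic differentiation gives

$$s=\sigma_\pm+O\big(m|\psi|^{\mp1}\big)\qquad\text{where }|\psi|^{\pm1}\ge2.$$

If $|\psi(-2\tau)|\le1$, then $\psi(-4\tau)\to0$ and $s(-4\tau)/m\to-\frac12$. This contradicts Step 1. So $|\psi(-2\tau)|>1$, and likewise $|\psi(-T+2\tau)|<1$. Choose a real $t_*$ between these points with $|\psi(t_*)|=1$. Then, on $\mathcal R$,

$$s=\sigma_\pm+O\big(me^{-m|t-t_*|/2}\big)\qquad\text{for }\pm(t-t_*)\ge1.\tag{14}$$

Together with (13) and Step 1, this gives, up to the ends of the cylinder,

$$(u_t,u_\theta)=(\mp2m,0)+o(m)\qquad\text{for }\pm(t-t_*)\ge1.\tag{15}$$

Since $\int_{-T}^0\langle u_t\rangle\,dt=0$ and $|\langle u_t\rangle|\le4m$, we obtain $t_*=-T/2+o(T)$.

On the two end thirds of the cylinder, $|\nabla v|\le3m$. The mass bound therefore gives $e^v\le Cm^3$ there. Also, $v$ decreases towards each end at rate at least $m$. Hence $e^v$ is tiny on the two end quarters. In particular, $\lambda$ is tiny.

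**Step 4: $A_\pm-m$ are tiny.** Put

$$I_\pm(t)=\frac1{2\pi}\int_{-\pi}^\pi\sigma_\pm(t+i\theta)\,d\theta,\qquad d_\pm(t)=\sigma_\pm(t+i\pi)-\sigma_\pm(t-i\pi).$$

We have $\langle s\rangle=-\frac14\langle v_t\rangle$, and the end quarters have tiny mass. By (14), both $I_+(-T/4)-A_+/2$ and $I_-(-3T/4)+A_-/2$ are tiny.

Since $P$ is periodic,

$$d_\pm'=-\big(\sigma_\pm(t+i\pi)+\sigma_\pm(t-i\pi)\big)d_\pm.$$

By (13), $d_+$ decays exponentially from the left end of $\mathcal R$ at rate at least $m/2$. Likewise, $d_-$ decays from the right end. So both are tiny on $[-3T/4,-T/4]$, and so are $I_\pm'=d_\pm/(2\pi i)$.

Finally, the Riccati equation gives

$$\sigma_++\sigma_-=-\big(\log(\sigma_+-\sigma_-)\big)',$$

where the principal logarithm is defined on $\mathcal R$ by (13). Integrating in $\theta$ shows that $I_++I_-$ is tiny on the same interval. Hence $A_+-A_-$ is tiny. By (12),

$$N(\Gamma_+)=-(m+1)+\text{tiny},\qquad N(\Gamma_-)=m-1+\text{tiny}.\tag{16}$$

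Lemma 7 applies with $M=8\pi m$ and $L=2\pi$. It shows that

$$|Z(\Gamma_+)|^2-|Z(\Gamma_-)|^2\quad\text{is tiny}.\tag{17}$$

**Step 5: evaluation of $Z(\Gamma_\pm)$.** Put $R=2/p$ and $\ell=1+\log R$. Let $\hat u$ be harmonic on $-\ell<t<0$, with the same boundary values as $u$. By Step 3, $u-\hat u$ is tiny in $C^1$.

Extend $\hat u$ by odd reflection to $|t|<\ell$. By (15), the holomorphic function $\hat u_\zeta$ equals $-m+o(m)$. Define

$$H=\int_0^\zeta\big(\hat u_\zeta-\langle\hat u_\zeta\rangle\big)d\zeta.$$

This is a single-valued holomorphic function of $w$, purely imaginary on $|w|=1$. Both $H$ and $dH/dw$ are $o(m)$ on $1/R\le|w|\le R$.

On $t=0$ we have $\hat u_\zeta=\frac12\hat u_t$. With base point $\theta=0$, (16) gives $i\chi=H-i(m+1)\theta+\text{tiny}$. Thus

$$Z(\Gamma_+)=\oint_{|w|=1}w^{-m-1}e^{H(w)}\frac{1-b^2}{(1+bw)^2}\,dw+\text{tiny}.$$

Move the contour to $|w|=R$, where the integral has modulus at most $(p/2)^me^{o(m)}$. We cross the double pole $w_0=-1/b$, with residue

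$$\frac{1-b^2}{b^2}\,w_0^{-m-2}e^{H(w_0)}\big(w_0H'(w_0)-m-1\big).$$

This residue has modulus $p^me^{o(m)}$. Since $T\to\infty$, tiny quantities are $o(p^{3m})$. Hence $|Z(\Gamma_+)|=p^me^{o(m)}$.

The same construction at the inner end, in the variable $\xi=e^Tw$, gives

$$Z(\Gamma_-)=\oint_{|\xi|=1}\xi^{m-1}e^{H_-(\xi)}e^{-T}\Phi'(e^{-T}\xi)\,d\xi+\text{tiny},$$

with $H_-=o(m)$ on $1/R\le|\xi|\le R$. Moving this contour to $|\xi|=1/R$ crosses no pole. So $|Z(\Gamma_-)|\le(p/2)^me^{o(m)}$.

Therefore $|Z(\Gamma_+)|^2-|Z(\Gamma_-)|^2=p^{2m}e^{o(m)}$, which contradicts (17). ∎
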